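\documentclass[reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rk}{rk}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\m}{\mathfrak m}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\one}{\mathbf 1}
\newcommand{\hx}{\widehat x}
\newcommand{\tG}{\widetilde G}

\begin{document}

\title[Homomorphisms of Twisted Chevalley Groups of type ${}^2D_\ell$]{Homomorphisms of Twisted Chevalley Groups \\ of type ${}^2D_\ell\ (\ell\geq4)$ over Commutative Rings}
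\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20G35}
\keywords{Twisted Chevalley groups, Abstract homomorphisms, Projective representations}

\begin{abstract}
Let $R$ be a commutative ring with an involution; $2$ need not be invertible. We classify the abstract homomorphisms from the elementary twisted Chevalley groups of type ${}^2D_\ell$ over $R$ to $\PGL_N(S)$, where $S$ is any commutative ring and $N$ is less than an explicit number $d(R)$ of size about $2\ell^2$. Each of them comes from the direct sum of a representation of vector type and one of spinor type. The bound is optimal for every $R$. For $\ell=4$ we assume that $R$ has no residue field with two elements, and this is necessary. As a consequence we describe all homomorphisms, bijective or not, from such a group to an adjoint group of type ${}^2D_\ell$.
\end{abstract}

\maketitle

\section{Introduction}

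This paper extends the classification of automorphisms of twisted Chevalley groups of type ${}^2D_\ell$ to arbitrary homomorphisms, into a range of targets that cannot be enlarged.

\medskip\noindent\textbf{Motivation.}
Bunina and Makadiya \cite{BM1} proved that, over a local ring with $1/2$, every automorphism of $E'_{\ad,\sigma}(D_\ell,R)$ is the product of a conjugation and a ring automorphism. In \cite{BM2} they treated all commutative rings with $1/2$; for $\ell=4$ a triality factor then appears. Both proofs begin with the isomorphisms induced on the simple quotients. They therefore do not apply to a homomorphism with small image, or to a target of larger rank. Such maps arise naturally: it is noted in \cite{BKT} that the study of locally inner endomorphisms calls for more than a description of automorphisms.

\medskip\noindent\textbf{Earlier work on homomorphisms.}
Over infinite fields, homomorphisms with dense image are described by the theorem of Borel and Tits \cite{BT}. Gvozdevsky \cite{Gv} extended its isomorphism part to a large class of isotropic group schemes over rings, with $2$ invertible in the target. Steinberg \cite{St85} and Rapinchuk \cite{Ra} used the commutator relations to study representations of untwisted groups over rings. Their results allow any degree, but the coefficients lie in a field, and the description holds in general only on a subgroup of finite index. Here the degree is bounded, the coefficient ring is arbitrary, and the homomorphism is described on the whole group.

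\medskip\noindent\textbf{Main results.}
Let $R\neq0$ be a commutative ring with an automorphism $\theta\colon t\mapsto\bar t$ satisfying $\theta^2=\mathrm{id}$. Call a maximal ideal $\m$ \emph{ramified} if $t-\bar t\in\m$ for all $t\in R$. Define $d(\m)$ by the table
\begin{equation}\label{eq:d}
\begin{array}{c|c|c}
 & \text{ramified} & \text{unramified}\\ \hline
2\notin\m & (\ell-1)(2\ell-1) & \ell(2\ell-1)\\
2\in\m & (\ell-1)(2\ell-3)-\gcd(2,\ell-1) & \ell(2\ell-1)-\gcd(2,\ell)
\end{array}
\end{equation}
and put $d(R)=\min_\m d(\m)$. If $\ell=4$, assume that $R$ has no residue field $\F_2$.

We prove that for $N<d(R)$ and any commutative ring $S$, every homomorphism
\[
E'_{\pi,\sigma}(D_\ell,R)\longrightarrow\PGL_N(S)
\]
is given by explicit formulas of vector and spinor type, and that this fails for $N=d(R)$ (Theorem~\ref{MT1}). For $N=2\ell$ we deduce that a homomorphism into $G_{\ad,\sigma}(D_\ell,R')$ is, apart from a trivial direct factor, the product of a conjugation, a triality factor and a change of coefficients (Theorem~\ref{MT2}). This contains the automorphism theorems of \cite{BM1,BM2} for adjoint elementary groups of type ${}^2D_\ell$.

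The hypothesis for $\ell=4$ is necessary: both theorems fail for every ring that violates it. We do not classify the additional homomorphisms that occur for those rings, and we consider only elementary groups as the source.

\medskip\noindent\textbf{Main ideas of the proof.}
Everything follows from one identity, $(x_{12}(1)-1)(x_{13}(1)-1)=0$, for suitable matrices representing two long root elements. By Malcev's residual finiteness argument, it suffices to check it when both rings are finite and local. Counting characters of a unipotent radical, in the manner of Landazuri and Seitz \cite{LS}, shows that the two residue characteristics agree. The composition factors are then known from \cite{KL,Lu}.

The main task is to pass from the composition factors to the module. In odd characteristic we use eigenspaces of diagonal involutions, as in \cite{BM1}. In characteristic $2$ we use plane rotations of odd order. The identity then produces a weight decomposition, from which all root elements can be read off. Over fields of characteristic not $2$ with more than three elements, the passage from quadratic action to minuscule modules is a theorem of Deloro \cite{De}; we need a version over rings. The gluing argument in Section~\ref{sec:twisted} is taken from \cite{BM2}.

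\medskip\noindent\textbf{Organization.}
Section~\ref{sec:groups} defines the groups and states the theorems. Section~\ref{sec:reduction} passes to finite rings. Sections~\ref{sec:central} and~\ref{sec:x(1)} prove the identity above, and Section~\ref{sec:x(t)} determines the images of all root elements. Section~\ref{sec:twisted} treats twisted targets and gives the counterexamples.

\section{The Groups and the Main Theorems}\label{sec:groups}

Put $n=\ell-1\geq3$ and $I=\{\pm1,\dots,\pm n\}$. Indices $i,j,k\in I$ in one formula have distinct absolute values, and $[g,h]=ghg^{-1}h^{-1}$. The relative root system $B_n$ has long roots $\nu_i-\nu_j$ and short roots $\nu_i$, where $\nu_1,\dots,\nu_n$ are orthonormal and $\nu_{-i}=-\nu_i$.

\subsection{Root elements}
Let $K$ be a commutative ring, and let $(M,q)$ be a quadratic $K$-module with polar form $b$ and an element $\one$ such that $q(\one)=1$. Put
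\[
V=H_1\perp\dots\perp H_n\perp M,
\]
where $H_i=H_{-i}$ is the hyperbolic plane with standard basis $e_i,e_{-i}$. For $v\perp H_i$, the element $T_i(v)=1+e_iv$ of the Clifford algebra is additive in $v$. It acts on $V$ by conjugation as
\[
w\longmapsto w+b(v,w)e_i-b(e_i,w)v-q(v)b(e_i,w)e_i .
\]
The root elements are $x_{ij}(a)=T_i(ae_{-j})$, $a\in K$, with root $\nu_i-\nu_j$, and $x_i(m)=T_i(m)$, $m\in M$, with root $\nu_i$. They are additive in their parameters and satisfy
\begin{gather}
x_{ij}(a)=x_{-j,-i}(-a),\qquad [x_{ij}(a),x_{jk}(c)]=x_{ik}(ac),\label{R1}\\
[x_i(m),x_j(m')]=x_{i,-j}(-b(m,m')),\label{R2}\\
[x_{ij}(a),x_j(m)]=x_i(am)\,x_{i,-j}(aq(m)).\label{R3}
\end{gather}
Two root elements commute if the sum of their roots is neither a root nor zero. In the Clifford algebra, \eqref{R2} and \eqref{R3} hold for all $T_i(v),T_j(v)$ with $v\perp H_i,H_j$.

The \emph{Steinberg group} $\St(K,M)$ is the abstract group presented by these generators and relations. It is perfect, and it is the normal closure of $x_{12}(1)$. The relations are invariant under signed permutations of the indices; this is what ``by symmetry'' refers to below.

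For a ring with involution, take $K=R_\theta$, the fixed subring, and $M=R$ with $q(t)=t\bar t$. We write $\St(R)$ for the resulting group. The map $t\mapsto te_{-\ell}+\bar te_\ell$ embeds $V$ in the split quadratic module $R^{2\ell}$, and it identifies our generators with the relative root elements of \cite[Section~2]{BM1}. Hence $E'_{\pi,\sigma}(D_\ell,R)$ is a quotient of $\St(R)$ for every weight lattice invariant under the diagram involution $\rho$. Here $\sigma=\rho\theta$.

\subsection{Standard representations}
Let $S$ be a commutative ring and $K_S=K\otimes_\Z S$.

A \emph{vector datum} consists of a $K_S$-module $A$, an $S$-module $C$, and additive maps $\xi\colon M\to\Hom_S(A,C)$ and $\zeta\colon M\to\Hom_S(C,A)$ such that
\[
\xi(am)=\xi(m)a,\qquad \zeta(am)=a\zeta(m),\qquad \zeta(m)\xi(m')=b(m,m').
\]
Let $H=\bigoplus_{i\in I}\Z e_i$. In block matrices on $(H\otimes A)\oplus C$, with the index $0$ for $C$, put
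\begin{equation}\label{eq:vec}
\begin{aligned}
x_{ij}(a)&\longmapsto1+a(E_{ij}-E_{-j,-i}),\\
x_i(m)&\longmapsto1+\zeta(m)E_{i0}-\xi(m)E_{0,-i}-q(m)E_{i,-i}.
\end{aligned}
\end{equation}
Substitution in the relations shows that this is a representation of $\St(K,M)$. The case $A=S=K$, $C=M$ gives $V$, and $A=0$ gives a trivial representation.

A \emph{spinor datum} is a $K_S$-module $B=B^0\oplus B^1$ with odd $K_S$-endomorphisms $c(m)$, depending $K$-linearly on $m\in M$, such that $c(m)^2=q(m)$. Let $\Sigma=\Sigma^0\oplus\Sigma^1$ be the exterior algebra of $\Z^n$, graded by parity, and let $\varepsilon$ act as $(-1)^r$ on $\Sigma^r$. For $i>0$ let $\gamma_i$ and $\gamma_{-i}$ be multiplication and contraction by the $i$th basis vector. The Clifford algebra of $V$ acts on $\Sigma\otimes B$. We obtain a representation on $(\Sigma^0\otimes B^0)\oplus(\Sigma^1\otimes B^1)$ given by
\begin{equation}\label{eq:spin}
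x_{ij}(a)\longmapsto1+\gamma_i\gamma_{-j}\otimes a,\qquad
x_i(m)\longmapsto1+\gamma_i\varepsilon\otimes c(m).
\end{equation}

A homomorphism $\St(K,M)\to\PGL_N(S)$ is \emph{standard} if it lifts to a representation on $S^N$ isomorphic to the direct sum of a representation \eqref{eq:vec} and a representation \eqref{eq:spin}. The lift is unique, because the group is perfect. A homomorphism defined on $E'_{\pi,\sigma}(D_\ell,R)$ is standard if its pullback to $\St(R)$ is.

\subsection{The main theorems}
Consider the condition
\begin{equation}\tag{$*$}\label{star}
\ell\geq5,\quad\text{or}\quad\ell=4\text{ and $R$ has no residue field }\F_2 .
\end{equation}

\begin{thm}\label{MT1}
Let $R$ be a commutative ring with involution satisfying \eqref{star}.
\begin{enumerate}[\rm(a)]
\item If $N<d(R)$ and $S$ is any commutative ring, then every homomorphism from $\St(R)$, or from any $E'_{\pi,\sigma}(D_\ell,R)$, to $\PGL_N(S)$ is standard.
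\item For $N=d(R)$ there are a field $S$ and a nonstandard homomorphism from $E'_{\ad,\sigma}(D_\ell,R)$ to $\PGL_N(S)$.
\end{enumerate}
\end{thm}

Let $(R',\theta')$ be a second commutative ring with involution. A \emph{norm map} is an additive map $\mu\colon R\to R'$ such that $\mu(1)=1$, $\mu\theta=\theta'\mu$ and
\[
\mu(at)=\mu(a)\mu(t),\qquad\mu(t\bar t)=\mu(t)\overline{\mu(t)}\qquad(a\in R_\theta,\ t\in R).
\]
Since $t^2=(t+\bar t)t-t\bar t$, it preserves squares. So it is a ring homomorphism whenever $2$ is not a zero divisor in $R'$. Applying $\mu$ to the root parameters defines a homomorphism $\mu_*\colon\St(R)\to G_{\ad,\sigma}(D_\ell,R')$.

For $\ell=4$, let $\tau$ be a pinned triality, so that $\rho\tau\rho^{-1}=\tau^{-1}$. If $J\colon\operatorname{Spec}R'\to\Z/3$ is locally constant and $J\circ\theta'=-J$, then $\tau^J$ preserves $G_{\ad,\sigma}(D_4,R')$. These are the graph factors of \cite{BM2}. For $\ell\geq5$ we allow only $J=0$.

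\begin{thm}\label{MT2}
Assume \eqref{star}, and let $\varphi\colon E'_{\pi,\sigma}(D_\ell,R)\to G_{\ad,\sigma}(D_\ell,R')$ be a homomorphism. There is a $\theta'$-fixed idempotent $e\in R'$ such that $\varphi$ is trivial over $(1-e)R'$, while over $eR'$
\[
\varphi=i_g\circ\tau^J\circ\mu_* .
\]
Here $i_g$ is conjugation by $g\in G_{\ad,\sigma}(D_\ell,eR')$, $\tau^J$ is a graph factor, and $\mu\colon R\to eR'$ is a norm map. The data $e,g,J,\mu$ are unique, and all such data define a homomorphism.
\end{thm}

\begin{rmk}\normalfont
Let $R'=R$ contain $1/2$, and let $\varphi$ be an automorphism of $E'_{\ad,\sigma}(D_\ell,R)$. Then $e=1$ and $\mu$ is a ring endomorphism. Uniqueness, applied to $\varphi\varphi^{-1}$ and $\varphi^{-1}\varphi$, shows that $\mu$ is bijective. If $R$ is local, then $J=0$, and we recover \cite[Theorem~2.2]{BM1}.
\end{rmk}

\section{Reduction of the Main Theorem}\label{sec:reduction}

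Assume \eqref{star} and fix $\varphi\colon\St(R)\to\PGL_N(S)$ with $N<d(R)$. Put $W=S^N$. The source is perfect and the Picard group of $S$ is abelian, so the image lies in $\GL_N(S)/S^\times$. Write $\widetilde x$ for any matrix representing $\varphi(x)$. Commutators of such lifts do not depend on the choices. Put
\begin{equation}\label{eq:hat}
\hx_{ij}(a)=[\widetilde x_{ik}(a),\widetilde x_{kj}(1)],\qquad u_{ij}(a)=\hx_{ij}(a)-1,\qquad u_{ij}=u_{ij}(1).
\end{equation}

\begin{prop}\label{prop:key}
The matrices $\hx_{ij}(a)$ do not depend on $k$. They satisfy all the defining relations that involve only long roots, and $u_{ij}u_{ik}=0$.
\end{prop}

In Section~\ref{sec:x(t)} we deduce Theorem~\ref{MT1}(a) from this proposition. Here we reduce the proposition to finite rings.

\subsection{The finite statement}
Let $F$ be a finite local ring with residue field $\Bbbk$. Let $M$ be either $F$ with $q(a)=a^2$ (the \emph{ramified} case), or a quadratic \'etale $F$-algebra with its norm (the \emph{unramified} case). Call $(F,M)$ \emph{admissible} unless $n=3$, $\Bbbk=\F_2$, and $M$ is $F$ or $F\times F$. Define $d(F,M)$ by \eqref{eq:d}, according to the case and the characteristic of $\Bbbk$.

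The group $G=\Spin(V)(F)$ is generated by its root elements, since $\Spin(V)$ is quasi-split and simply connected and $F$ is local. Stavrova \cite[Theorem~1.3]{Sta} proved that the Steinberg group of a simply connected reductive group over a local ring is a central extension of the elementary group, provided that all components of the relative root system have rank at least $2$. Thus $\St(F,M)\to G$ is a central extension.

\begin{prop}\label{prop:finite}
Let $(F,M)$ be admissible, and let $\tG$ be a perfect central extension of $G$. Let $\tG$ act linearly on $W=S^N$, where $N<d(F,M)$ and $S$ is a finite local ring whose residue field is a splitting field for $\tG$.
\begin{enumerate}[\rm(a)]
\item The elements $\hx_{ij}(a)\in\tG$ defined by \eqref{eq:hat} do not depend on $k$ and satisfy the long-root relations.
\item Every nontrivial composition factor of $W$ has dimension at least $2n$.
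\item $u_{12}u_{13}=0$ on $W$.
\end{enumerate}
\end{prop}

This is proved in Sections~\ref{sec:central} and~\ref{sec:x(1)}.

\subsection{Passage to finite rings}
We show that Proposition~\ref{prop:finite} implies Proposition~\ref{prop:key}. Each identity to be proved involves finitely many parameters.

Let $\mathfrak d$ be the ideal generated by all $t-\bar t$. The number $d(R)$ depends only on which of the ideals $2R$, $\mathfrak d$, $2R+\mathfrak d$ equal $R$. The ring $R$ has no residue field $\F_2$ exactly when the elements $t^2-t$ generate the unit ideal. Each of these equalities is witnessed by finitely many elements. So we may replace $R$ by a finitely generated $\theta$-stable subring.

Then $K=R_\theta$ is finitely generated and $R$ is a finite $K$-module. By \eqref{R1} and \eqref{R3}, the group $\St(R)$ is finitely generated. We may therefore take $S$ finitely generated. Such a ring embeds in the product of its finite local quotients, so we may assume that $S$ is finite and local.

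Let $\mathfrak a$ be the set of $a\in K$ with $\varphi(x_{ij}(a))=1$ for all $i,j$. It is an ideal of finite index by \eqref{R1}. By \eqref{R3}, $\varphi$ factors through $\St(K/\mathfrak a,R/\mathfrak aR)$. Write $K/\mathfrak a=\prod F_s$ with $F_s$ local. Let $\mathfrak p$ be the maximal ideal of $K$ corresponding to $F_s$, and let $\m$ be a maximal ideal of $R$ above it.

If $\m$ is unramified, then some $t-\bar t$ is invertible in $R_{\mathfrak p}$, and $1,t$ is a basis of $R_{\mathfrak p}$ over $K_{\mathfrak p}$. We then put $M_s=R\otimes_KF_s$, a quadratic \'etale algebra. If $\m$ is ramified, we put $M_s=F_s$; in this case the finite fields $R/\m$ and $K/\mathfrak p$ coincide. In both cases $(F_s,M_s)$ is admissible and $N<d(F_s,M_s)$.

We obtain homomorphisms $\St(F_s,M_s)\to\PGL_N(S)$. Their images commute with each other: for non-opposite roots this follows from the relations, and every root element is a product of root elements for other roots. Pull back $\GL_N(S)$ to $\St(F_s,M_s)$, and let $\tG_s$ be the commutator subgroup of the pullback. By Gr\"un's lemma, $\tG_s$ is a perfect central extension of the finite group $\Spin(V_s)(F_s)$. In particular it is finite. After a finite free local extension of $S$, Proposition~\ref{prop:finite} applies to every $\tG_s$.

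The actions of the $\tG_s$ on $W$ commute, because these groups are perfect. Hence $\hx_{ij}(a)$ is the product of the corresponding elements of the $\tG_s$, and the long-root relations hold.

Let $\Delta_s$ be the augmentation ideal of $\Z\tG_s$. Perfectness gives $\Delta_s^2=\Delta_s$. For $s\neq s'$, no composition factor of $W$ under $\tG_s\times\tG_{s'}$ is nontrivial for both groups, since $(2n)^2>N$. So the idempotent ideal $\Delta_s\Delta_{s'}$ acts nilpotently, and hence as zero. It follows that $u_{12}u_{13}$ is the sum of the corresponding products for the groups $\tG_s$, all of which vanish. Symmetry gives the other indices.

\section{Central Extensions and Composition Factors}\label{sec:central}

In this section and the next we use the notation of Proposition~\ref{prop:finite}. Let $Z$ be the kernel of $\tG\to G$, and let $p$ be the residue characteristic of $S$. For commuting $g,h\in G$ put $\{g,h\}=[\widetilde g,\widetilde h]\in Z$. For fixed $g$ this is a homomorphism on the centralizer of $g$, so it kills the commutators of that centralizer.

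\subsection{Rotations}
Suppose that $\operatorname{char}\Bbbk=2$, and let $\Pi\subset V$ be a nonsingular plane. The subgroup $\Spin(\Pi)$ of $G$ is the norm-one group of a quadratic \'etale algebra. It is an extension of a cyclic group of order $|\Bbbk|\pm1$ by a $2$-group. A \emph{rotation} of $\Pi$ is a nontrivial element $g$ of odd order in $\Spin(\Pi)$. Rotations exist unless $\Bbbk=\F_2$ and $\Pi$ is hyperbolic. A rotation $g$ fixes $\Pi^\perp$, and $g-1$ is invertible on $\Pi$ and on every module over the even Clifford algebra of $V$. We distinguish two cases.

\smallskip
\emph{Case I: $n\geq4$, or $M$ is unramified.} Then $(H_1\perp H_2\perp H_3)^\perp$ contains a plane $\Pi$ with a rotation $g$. Take $\Pi=M$ if $n=3$, and the span of $e_4+e_{-4}$ and $e_4+\one$ otherwise.

\emph{Case II: $n=3$ and $M=F$.} Then $|\Bbbk|\geq4$. Each $H_i$, $i>0$, has a rotation $h_i$ with $h_ie_i=te_i$, where $t^2-1$ is a unit.

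\subsection{Lifts of root elements}
The following lemma is of the kind proved in \cite{KS,Vo}; we give a direct argument.

\begin{lemma}\label{lem:lift}
Proposition~\ref{prop:finite}{\rm(a)} holds, and the preimage $\widetilde U$ of $U=T_1(H_1^\perp)$ is abelian. If $\operatorname{char}\Bbbk=2$, then lifts of root elements for roots $\alpha,\beta$ commute whenever $\alpha$ is long and $(\alpha,\beta)\geq0$.
\end{lemma}

\begin{proof}
Put $x=x_{1,-2}(a)$ and $V''=(H_1\perp H_2)^\perp$.

(i) The centralizer of $x$ contains $x_{12}(1)$, $T_1(V'')$ and $T_2(V'')$. By \eqref{R1} and \eqref{R3}, its commutator subgroup contains $x_{1,-2}(F)$ and $T_1(V'')$, and by symmetry $T_2(V'')$. So lifts commute whenever $\alpha$ is long and $(\alpha,\beta)>0$.

(ii) If $n\geq4$ and $|j|\geq3$, then $x$ is a commutator in the centralizer of $x_j(m)$. Hence $\{x,x_j(m)\}=1$. By \eqref{R3}, also $\{x,x_{jk}(c)\}=1$ for $|j|,|k|\geq3$. If $n=3$ and $\operatorname{char}\Bbbk=2$, we still have $\{x,x_{\pm3}(m)\}=1$. Indeed, $x_{\pm3}(m)$ is a commutator of the rotation $g$ or $h_3$ with an element of $x_{\pm3}(M)$.

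(iii) The form $\kappa(v,w)=\{T_1(v),T_1(w)\}$ on $H_1^\perp$ is biadditive and alternating. It is invariant under the root elements not involving the indices $\pm1$. By (i), $\kappa(ae_j,w)=1$ if $w\perp H_j$ or $w\in Fe_j$. Applying $x_{jk}(a)$ to the pair $(e_k,ce_{-j})$ gives $\kappa(ae_j,ce_{-j})=\kappa(e_k,ace_{-k})$. So this value is $\psi(ac)$, for a homomorphism $\psi\colon F\to Z$ independent of $j$. Applying $x_2(m)$ to $(e_{-2},m')$ gives $\kappa(m,m')=\psi(b(m,m'))$. Thus $\kappa=\psi\circ b$. As $\kappa$ is alternating, $\psi(2F)=1$.

(iv) We claim that $\psi=1$. By (iii) we may assume $\operatorname{char}\Bbbk=2$. In Case~II, conjugation by $h_1$ gives $\psi(t^2c)=\psi(c)$ for all $c$, which proves the claim.

In Case~I put $y(v,w)=[\widetilde T_1(v),\widetilde T_2(w)]$ for $v,w\in V''$. This is a lift of $x_{1,-2}(-b(v,w))$, and it is biadditive by (i). We have $\{x,g\}=1$, because $x$ is a commutator in the centralizer of $g$. We also have $\{x,T_3(v)\}=1$ for $v\in\Pi$, because $T_3(\Pi)=[g,T_3(\Pi)]$. Hence $y$ is invariant under $g$ and $T_3(\Pi)$. Invariance under $g$ makes $y$ trivial on $\Pi\times H_3$ and on $H_3\times\Pi$. By (i), $y$ is trivial on $Fe_3\times Fe_3$. For $v,w\in\Pi$, apply $T_3(v)$ to the pair $(e_{-3},w)$. This gives
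\[
y(v,w)=y(e_{-3},b(v,w)e_3)=y(w,v).
\]
Now conjugate the central element $[\widetilde T_2(v),\widetilde T_2(w)]$ by a lift of $x_{12}(1)$. By \eqref{R3} and (i), the result is
\[
[\widetilde T_1(v)\widetilde T_2(v),\widetilde T_1(w)\widetilde T_2(w)]
=\kappa(v,w)\,y(v,w)\,y(w,v)^{-1}\,[\widetilde T_2(v),\widetilde T_2(w)].
\]
So $\kappa$ is trivial on $\Pi$. Since $b(\Pi,\Pi)=F$, the claim follows.

(v) It follows that $\widetilde U$ is abelian and that $\{x,x_{12}(c)\}=1$. Together with (i) and (ii), this proves the last assertion of the lemma. It also shows, in every characteristic, that lifts of long root elements commute whenever $(\alpha,\beta)\geq0$.

The usual argument \cite[\S5]{Mi} now applies. The commutators $[\widetilde x_{ik}(a),\widetilde x_{kj}(c)]$ are biadditive. Any two decompositions of a long root as a sum of two long roots lie in a subsystem $A_3$. In the standard indexing of that subsystem, the Hall--Witt identity gives
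\[
[\widetilde x_{12}(a),\widetilde x_{24}(a'c)]=[\widetilde x_{13}(aa'),\widetilde x_{34}(c)].
\]
So the commutators depend only on the root and on the product of the parameters. This is Proposition~\ref{prop:finite}(a).
\end{proof}

\subsection{The composition factors}
The \emph{natural module} of $G$ is $V\otimes\Bbbk$ modulo the radical of $b$. The \emph{spin modules} are the spin module of type $B_n$, or the two half-spin modules of type $D_\ell$; they have dimension $2^n$. We extend scalars as needed and include Frobenius twists under the same names.

\begin{lemma}\label{lem:factors}
Let $L$ be a nontrivial composition factor of $W$. Then $p=\operatorname{char}\Bbbk$, the group $Z$ acts trivially on $L$, and $L$ is a natural or a spin module. In particular, Proposition~\ref{prop:finite}{\rm(b)} holds.
\end{lemma}

\begin{proof}
Suppose that $p\neq\operatorname{char}\Bbbk$, and pass to the algebraic closure. Then $L$ is a direct sum of characters of the abelian group $\widetilde U$. The group $G_1=\Spin(H_1^\perp)$ permutes the set $\Xi$ of these characters. If it fixed them all, then $[G_1,\widetilde U]$ would act trivially on $L$. That subgroup contains a lift of $x_{12}(1)$, so all of $\tG$ would act trivially. Hence $G_1$ acts nontrivially on $\Xi$.

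By admissibility, $G_1$ is perfect, and it is an extension of a simple group $T$ by a solvable group. Here $T$ is $\Omega_{2n-1}(\Bbbk)$ in the ramified case and $\mathrm P\Omega^\pm_{2n}(\Bbbk)$ in the unramified case. So the image of $G_1$ in the symmetric group on $\Xi$ maps onto $T$. Choose a minimal subgroup of this image that maps onto $T$. The stabilizer of a point which it moves has proper image in $T$. Thus $T$ has a proper subgroup of index at most $|\Xi|\leq N$.

By \cite[Table~5.2.A]{KL}, every proper subgroup of $T$ has index at least $d(F,M)$, a contradiction. The closest cases are
\[
\begin{array}{c|cccc}
T&\mathrm{PSp}_4(3)&\mathrm{Sp}_6(2)&\mathrm{PSU}_4(2)&\mathrm{PSL}_4(3)\\ \hline
\text{least index}&27&28&27&40\\
d(F,M)&21&26&26&28
\end{array}
\]

Therefore $p=\operatorname{char}\Bbbk$. Normal $p$-subgroups act trivially on $L$. So $L$ is a module for a perfect central extension of $\Spin(V)(\Bbbk)$ with kernel of order prime to $p$. This kernel is trivial, because the Schur multiplier of $\Spin(V)(\Bbbk)$ is a $p$-group \cite[Theorem~5.1.4]{KL}. Finally, the nontrivial irreducible modules of this group in characteristic $p$ of dimension less than $d(F,M)$ are natural or spin modules. See \cite[Proposition~5.4.11]{KL}, or \cite[Theorems~4.4 and~5.1]{Lu} together with Steinberg's tensor product theorem.
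\end{proof}

\section{The Images of \texorpdfstring{$x_{ij}(1)$}{x(1)}}\label{sec:x(1)}

We prove Proposition~\ref{prop:finite}(c). We may assume that the action is nontrivial, so that $p=\operatorname{char}\Bbbk$. Two facts are used throughout. A group acting trivially on all factors of a filtration of $W$ acts through a $p$-group. Two commuting idempotents that agree on all factors are equal.

\subsection{Odd characteristic}
The elements $\hx_{ij}(1)$, $i,j\in\{1,2,3\}$, define an action of the Steinberg group $\St_3(\Z)$. On each composition factor it is a direct sum of trivial, standard and dual standard modules of $\SL_3(\Z)$. The kernel of $\St_3(\Z)\to\SL_3(\Z)$ has order $2$ \cite[Theorem~10.1]{Mi}, so it acts trivially on $W$.

The diagonal subgroup of $\SL_3(\Z)$ gives a decomposition
\[
W=W_0\oplus W_1\oplus W_2\oplus W_3 .
\]
It acts trivially on $W_0$, and through the $i$th diagonal entry on $W_i$. Let $\{i,j,k\}=\{1,2,3\}$. The element $w_{ij}=\hx_{ij}(1)\hx_{ji}(-1)\hx_{ij}(1)$ preserves $W_0\oplus W_k$. There it has square $1$ and is trivial on the factors, so it is the identity.

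Put $v_{ij}=\hx_{ij}(1)-\hx_{ij}(-1)=u_{ij}(1+\hx_{ij}(-1))$. The second factor is invertible, since $\hx_{ij}(-1)$ is unipotent. The operator $v_{ij}$ interchanges $W_i$ with $W_j$, and $W_0$ with $W_k$. Conjugation by $w_{12}$ shows that $v_{21}=-v_{12}$ on $W_0\oplus W_3$.

The products $v_{12}v_{13}=v_{13}v_{12}$ and $v_{21}v_{31}=v_{31}v_{21}$ preserve $W_0\oplus W_1$ and anticommute with $w_{23}$. Hence both vanish on $W_0\oplus W_1$.

The operator $f=v_{13}-v_{31}$ interchanges $W_1$ and $W_3$ bijectively, as it does so on the factors. On $W_1$ we have
\[
v_{12}f=v_{12}v_{13}+v_{21}v_{31}=0 .
\]
Thus $v_{12}W_3=0$, and by symmetry $v_{13}W_2=0$. So $v_{12}v_{13}$ vanishes on all four summands, and $u_{12}u_{13}=0$.

\subsection{Characteristic \texorpdfstring{$2$}{2}: separating the spin factors}
By Lemma~\ref{lem:factors}, the odd part of $Z$ acts trivially. So we may assume that $Z$ is a $2$-group. A rotation $r$ then has a unique lift of odd order, again written $r$. It commutes with the lifts of all elements that centralize it in $G$. Let $P(r)$ be the idempotent with image $(r-1)W$ and kernel the fixed space of $r$.

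We construct an idempotent that commutes with $\tG$, is $1$ on the spin factors, and is $0$ on the others.

In Case~I, write $H_1\perp H_2=\Pi_1\perp\Pi_2$, where $\Pi_1\cong\Pi$ and $\Pi_2$ is $\Pi$ with its form negated. Choose rotations $g_1,g_2$ of these planes. The idempotents
\[
P(g_1)P(g_2),\qquad P(g_1)P(g),\qquad P(g_2)P(g)
\]
commute, and each is $1$ on spin factors and $0$ on the others. So they are equal. The group $G$ is generated by the $T_{\pm3}(v)$ with $v$ in $\Pi_1$, $\Pi_2$ or $(H_1\perp H_2\perp H_3)^\perp$. Each of these generators commutes with two of the three rotations. Hence the idempotent commutes with $\tG$.

In Case~II we have $N<14=6+8$. So if a spin factor occurs, no natural factor does. The idempotents $P(h_1),P(h_2),P(h_3)$ are then equal, and every root element commutes with some $h_i$. This is the required idempotent.

It remains to treat the two resulting summands of $W$ separately.

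\subsection{Characteristic \texorpdfstring{$2$}{2}: natural and trivial factors}
In Case~I, put $r=g$ and let $X$ be generated by the $\hx_{ij}(a)$ with $|i|,|j|\leq3$. In Case~II, put $r=h_3$ and let $X$ be the commutator subgroup of the preimage of $\Spin(H_3^\perp)\cong\mathrm{Sp}_4(F)$. In both cases $X$ is perfect and commutes with $r$. It contains $\hx_{12}(1)$; in Case~II this follows from $[h_1,\hx_{12}(a)]=\hx_{12}((t-1)a)$.

The group $X$ acts trivially on $P(r)L$ for every factor $L$. Being perfect, it acts trivially on $P(r)W$. Therefore $r$ acts trivially on $Y=u_{12}W$.

Let $\mathcal C$ be the centralizer of $\hx_{12}(1)$ in $\tG$; it acts on $Y$. Let $\mathcal N$ be the preimage in $\mathcal C$ of the center of the induced group. Then $\mathcal N$ is normal in $\mathcal C$ and contains $Z$ and $r$. By Lemma~\ref{lem:lift}, the lifts of all root elements used below lie in $\mathcal C$.

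In Case~I, $\mathcal N$ contains the lifts of $[g,T_1(\Pi)]=T_1(\Pi)$, and hence those of
\[
[T_1(v),T_{-3}(w)]=x_{13}(-b(v,w))\qquad(v,w\in\Pi).
\]
In Case~II it contains the lifts of $[h_3,x_{13}(F)]=x_{13}(F)$. So $\hx_{13}(1)\in\mathcal N$ in both cases. Conjugating by the Weyl element for $\nu_1+\nu_2$, we get $\hx_{-2,3}(1)\in\mathcal N$. Hence $\hx_{13}(1)=[\hx_{1,-2}(1),\hx_{-2,3}(1)]$ acts trivially on $Y$. That is, $u_{13}u_{12}=0$.

\subsection{Characteristic \texorpdfstring{$2$}{2}: spin factors}
Let $\mathcal A\subset\End(W)$ be the subring generated by the $\hx_{ij}(1)$ and by lifts $\widetilde x_i(\one)\in\tG$. On every factor these elements act as $1+\gamma_i\gamma_{-j}$ and $1+\gamma_i$ act on a scalar extension of $\Sigma/2\Sigma$. So the ideal $\mathcal J$ of elements that kill all factors is nilpotent, and $\mathcal A/\mathcal J=M_{2^n}(\F_2)$. Lifting matrix units, we get $\mathcal A=M_{2^n}(\mathcal B)$, where $\mathcal B$ is a local ring with residue field $\F_2$. The ring $\mathcal B$ is not known to be commutative.

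Let $P_{ij}$ be the idempotent among the positive powers of $\hx_{ij}(1)\hx_{ji}(-1)-1$. Modulo $\mathcal J$ it is the projection onto the weights not orthogonal to $\nu_i-\nu_j$. The idempotents $P_{ij}$ and $P_{i,-j}$ commute, so $P_{ij}+P_{i,-j}=1$. By Lemma~\ref{lem:lift}, both $u_{ij}$ and $P_{i,-j}=1-P_{ij}$ commute with
\begin{equation}\label{eq:levi}
\hx_{i,-j}(1),\qquad\hx_{-j,i}(1),\qquad\widetilde x_k(\one)\quad(|k|\neq|i|,|j|).
\end{equation}
They also commute with each other. The elements \eqref{eq:levi} generate the full matrix algebra on $P_{i,-j}(\Sigma/2\Sigma)$.

Let $\mathcal I\subset\mathcal J$ be the ideal generated by all $u_{ij}P_{i,-j}$. We claim that $\mathcal I=0$. By Nakayama's lemma, we may pass to a quotient of $\mathcal A$ and assume $\mathcal I\mathcal J=\mathcal J\mathcal I=0$. Then $\mathcal I=M_{2^n}(\F_2)\otimes\mathcal I_0$ for a central ideal $\mathcal I_0$ of $\mathcal B$. Commutation with \eqref{eq:levi} forces
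\[
u_{ij}P_{i,-j}=\delta_{ij}P_{i,-j},\qquad\delta_{ij}\in\mathcal I_0 .
\]
Put $f=u_{12}-\delta_{12}$. Then $f=P_{12}f$, so $\hx_{1,-2}(1)$ acts on $f\mathcal A$ as the central element $1+\delta_{1,-2}$. The element $\hx_{-2,3}(1)$ commutes with $f$ and so preserves $f\mathcal A$. The commutator $\hx_{13}(1)$ of these two elements therefore acts trivially on $f\mathcal A$. This gives
\begin{equation}\label{eq:delta}
u_{13}(u_{12}-\delta_{12})=0 .
\end{equation}
By symmetry $u_{12}(u_{13}-\delta_{13})=0$, so $\delta_{12}u_{13}=\delta_{13}u_{12}$. As $u_{12}$ and $u_{13}$ are linearly independent modulo $\mathcal J$, we get $\delta_{12}=0$. By symmetry all $\delta_{ij}$ vanish, and the claim follows.

Now repeat the derivation of \eqref{eq:delta} in the original ring $\mathcal A$, with all $\delta_{ij}=0$. It gives $u_{13}u_{12}=0$. This completes the proof of Propositions~\ref{prop:finite} and~\ref{prop:key}.

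\section{The Images of \texorpdfstring{$x_{ij}(a)$ and $x_i(m)$}{x(a) and x(m)}}\label{sec:x(t)}

We return to arbitrary $R$ and $S$, with $K=R_\theta$ and $M=R$. From now on only Proposition~\ref{prop:key} is used. For a long root $\alpha=\nu_i-\nu_j$ write $u_\alpha(a)=u_{ij}(a)$, choosing the indices so that $u_{-\alpha}=u_{ji}$.

\subsection{The weight decomposition}
We first show that
\begin{equation}\label{eq:quad}
u_\alpha(a)u_\beta(c)=0\qquad\text{whenever }(\alpha,\beta)>0 .
\end{equation}
The elements $\hx_{1,-2}(a)$ and $\hx_{-2,3}(1)$ preserve $u_{12}W$, and the second acts trivially on it. So their commutator $\hx_{13}(a)$ acts trivially on it. By symmetry, \eqref{eq:quad} holds when $(\alpha,\beta)=1$ and one of the parameters is $1$. Repeating the argument with $u_{12}(c)W$ removes the restriction on the parameters. Then $\hx_{12}(a)=[\hx_{13}(a),\hx_{32}(1)]$ also acts trivially on $u_{12}(c)W$, which is the case $\alpha=\beta$.

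By \eqref{eq:quad}, $u_\alpha(a)$ is additive in $a$, and \eqref{R1} becomes
\begin{equation}\label{eq:lie}
u_{ij}(a)u_{jk}(c)-u_{jk}(c)u_{ij}(a)=u_{ik}(ac).
\end{equation}
These relations give
\begin{align*}
u_{13}u_{32}u_{21}u_{13}&=(u_{12}+u_{32}u_{13})(u_{23}+u_{13}u_{21})=u_{12}u_{23},\\
u_{13}u_{21}u_{32}u_{13}&=(u_{21}u_{13}-u_{23})(u_{13}u_{32}-u_{12})=u_{23}u_{12}.
\end{align*}
Subtracting, we get $u_{13}u_{31}u_{13}=u_{13}$.

Thus $u_\alpha u_{-\alpha}$ and $u_{-\alpha}u_\alpha$ are orthogonal idempotents for every long $\alpha$. Give their images the \emph{$\alpha$-degrees} $1$ and $-1$, and their common kernel the degree $0$. Then $u_\alpha$ maps degree $-1$ isomorphically onto degree $1$, and kills the other two degrees.

\begin{lemma}\label{lem:weights}
We have $W=\bigoplus W_\lambda$, where $\lambda$ runs over $0$, $\pm\nu_i$ and $\frac12(\pm\nu_1\pm\dots\pm\nu_n)$. The summand $W_\lambda$ has $\alpha$-degree $(\lambda,\alpha)$, and $u_\beta(a)W_\lambda\subset W_{\lambda+\beta}$.
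\end{lemma}

\begin{proof}
We claim that $u=u_\beta(a)$ raises the $\alpha$-degree by $(\alpha,\beta)$. This is clear if $(\alpha,\beta)=0$.

Let $(\alpha,\beta)=1$. By \eqref{eq:quad}, $u$ kills degree $1$, and its image has no component of degree $-1$. Likewise $u'=u_{\beta-\alpha}(a)$ kills degree $-1$, and its image has no component of degree $1$. Now $u=\pm(u_\alpha u'-u'u_\alpha)$. The first term kills degree $-1$ and has image in degree $1$. The second kills degrees $0$ and $1$ and has image in degrees $0$ and $-1$. So the only possible components of $u$ are $0\to1$ and $-1\to0$.

The case $(\alpha,\beta)=-1$ follows on replacing $\alpha$ by $-\alpha$. The cases $\beta=\pm\alpha$ follow from \eqref{eq:lie}. This proves the claim.

Consequently all the gradings commute. Consider a nonzero joint component, with degrees $d_\alpha=-d_{-\alpha}$, and long roots with $\alpha+\beta+\gamma=0$. If $d_\alpha=-1$, then $u_\alpha$ is injective on the component, so $d_\beta,d_\gamma\geq0$. They are not both zero, because $u_\alpha=\pm(u_{-\beta}u_{-\gamma}-u_{-\gamma}u_{-\beta})$. The same holds with all signs reversed. Hence $(d_\alpha,d_\beta,d_\gamma)$ is zero or a permutation of $(1,-1,0)$.

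So $\alpha\mapsto d_\alpha$ is additive, and $d_\alpha=(\lambda,\alpha)$ for a weight $\lambda$ of $D_n$. The bound $|d_\alpha|\leq1$ gives the stated list.
\end{proof}

\subsection{The long-root parameters}

\begin{lemma}\label{lem:long}
There are $K_S$-modules $A,B^0,B^1$ and an $S$-module $C$ such that
\[
W\cong(H\otimes A)\oplus C\oplus(\Sigma^0\otimes B^0)\oplus(\Sigma^1\otimes B^1),
\]
with $\hx_{ij}(a)$ acting as in \eqref{eq:vec} and \eqref{eq:spin}.
\end{lemma}

\begin{proof}
Put $C=W_0$. The nonzero weights form three orbits under the Weyl group of $D_n$; they are the weights of $H$, $\Sigma^0$ and $\Sigma^1$. Fix one orbit, with lattice $L$ and dominant weight $\lambda_0$.

The $u_\alpha$ satisfy the commutation relations of a Chevalley basis, and $u_\alpha u_{-\alpha}-u_{-\alpha}u_\alpha$ acts on $W_\lambda$ as $(\lambda,\alpha)$. Moving raising operators to the right shows that every monomial of weight zero in the $u_\alpha$ acts on $W_{\lambda_0}$ as an integer. It is the same integer as on $L_{\lambda_0}$. Moreover, all weight spaces of the orbit are linked by the isomorphisms $u_\alpha\colon W_\lambda\to W_{\lambda+\alpha}$, where $(\lambda,\alpha)=-1$. So their sum is $L\otimes W_{\lambda_0}$, with $u_\alpha$ acting on the first factor.

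For $(\lambda,\beta)=-1$, write the restriction of $u_\beta(a)$ to $W_\lambda$ as $u_\beta\otimes a_{\lambda,\beta}$, with $a_{\lambda,\beta}\in\End_S(W_{\lambda_0})$. Suppose that $(\lambda,\gamma)=0$ and $\beta+\gamma$ is a long root. Then \eqref{eq:lie} gives
\[
(ac)_{\lambda,\beta+\gamma}=a_{\lambda+\beta,\gamma}\,c_{\lambda,\beta}.
\]
Taking $a=1$ or $c=1$, we get $a_{\lambda,\beta}=a_{\lambda,\beta+\gamma}=a_{\lambda+\beta,\gamma}$. For $n\geq3$, the steps $\beta\mapsto\beta+\gamma$ connect all roots with $(\lambda,\beta)=-1$. So $a_{\lambda,\beta}$ is independent of $\beta$, and then of $\lambda$. The displayed formula shows that it defines a $K$-module structure on $W_{\lambda_0}$.
\end{proof}

\subsection{The short-root parameters}
The module $A\oplus B^0\oplus B^1$ is finitely generated and projective over $S$. Hence $S$ is the product of a ring over which it vanishes and a ring over which it is faithful. Over the first ring, $\varphi$ kills $x_{12}(1)$ and is trivial. So assume that the module is faithful.

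Let $y$ be a lift of $x_i(m)$, and let $\beta$ be long with $(\beta,\nu_i)\geq0$. Choose another such root $\beta'$ with $(\beta,\beta')=1$. Conjugation by $y$ multiplies $1+u_\beta(a)$ and $1+u_{\beta'}$ by units $z$ and $z'$ of $S$. By \eqref{eq:quad},
\[
(z-1+zu_\beta(a))(z'-1+z'u_{\beta'})=0 .
\]
The component of weight $\beta'$ gives $(z-1)u_{\beta'}=0$, so $z=1$. Thus $y$, and each of its homogeneous components, commutes with $u_\beta(a)$.

An operator of negative $\beta$-degree that commutes with $u_\beta$ is zero, since $u_\beta$ maps degree $-1$ isomorphically onto degree $1$. So the weight $\lambda$ of a nonzero component of $y$ satisfies $(\lambda,\beta)\geq0$ for all the roots $\beta$ above. This forces $\lambda\in\{0,\nu_i,2\nu_i\}$. The same applies to $y^{-1}$.

If the weights of several operators lie in a cone containing no line, then taking the component of weight zero is multiplicative on them. Hence
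\[
\hx_i(m)=[\hx_{ij}(1),\widetilde x_j(m)]\,\hx_{i,-j}(-q(m))
\]
is a lift of $x_i(m)$ whose component of weight zero is $1$. It is the only such lift. Each defining relation involves only roots in such a cone, and it holds for these lifts up to a scalar. Comparing components of weight zero shows that the scalar is $1$. We have thus lifted $\varphi$ to a linear representation of $\St(R)$.

Write $\hx_i(m)=1+s_i(m)+t_i(m)$, where the terms have weights $0,\nu_i,2\nu_i$. Then $s_i$ is additive. Taking homogeneous components in \eqref{R2} and \eqref{R3} gives
\begin{align}
s_i(am)&=u_{ij}(a)s_j(m)-s_j(m)u_{ij}(a),\label{S1}\\
u_{ij}t_j(m)-t_j(m)u_{ij}&=u_{i,-j}(q(m))+s_i(m)s_j(m),\label{S2}\\
s_i(m)s_j(m')-s_j(m')s_i(m)&=-u_{i,-j}(b(m,m')).\label{S3}
\end{align}
The sum of the integral weight spaces and the sum of the half-integral ones are both invariant.

On the first sum, the weights force
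\[
s_i(m)=\zeta_i(m)E_{i0}-\xi_i(m)E_{0,-i},\qquad t_i(m)=-q_i(m)E_{i,-i}
\]
for some $S$-linear maps $\zeta_i(m),\xi_i(m),q_i(m)$. By \eqref{S1}, $\zeta_i(am)=a\zeta_j(m)$ and $\xi_i(am)=\xi_j(m)a$. In particular $\zeta_i$ and $\xi_i$ do not depend on $i$. The $(j,-i)$ block of \eqref{S2} gives $q_j(m)=q(m)$. The $(i,-j)$ block of \eqref{S3} gives $\zeta(m)\xi(m')=b(m,m')$. This is a vector datum.

On the second sum, $t_i(m)=0$. On each $W_\lambda$ with $(\lambda,\nu_i)=-\frac12$ we can write $s_i(m)=\gamma_i\varepsilon\otimes c_{i,\lambda}(m)$. Now $s_i(m)$ commutes with the operators $u_{jk}(a)$, and these connect all such weights of a given parity. So the $c_{i,\lambda}(m)$ are $K$-linear and depend only on the parity of $\lambda$. They define an odd endomorphism $c_i(m)$ of $B^0\oplus B^1$. Equation \eqref{S1} gives $c_i(am)=ac_j(m)$, so $c_i=c$ is independent of $i$. Equation \eqref{S2} becomes
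\[
\gamma_i\gamma_j\otimes\bigl(q(m)-c(m)^2\bigr)=0 .
\]
This is a spinor datum. Theorem~\ref{MT1}(a) is proved.

\section{Twisted Targets and Sharpness}\label{sec:twisted}

\subsection{Proof of Theorem~\ref{MT2}}
We realize $G_\ad(D_\ell,-)\subset\PGL_{2\ell}$ as the projective group of proper similarities of the split form $Q$, with polar form $b_Q$. The automorphism $\rho$ is conjugation by the improper isometry interchanging $e_\ell$ and $e_{-\ell}$. Let $\iota$ be the natural homomorphism from $\St(\Z,\Z)$ to this group. For a homomorphism $\varphi$ defined on $\St(R)$, let $\varphi_0$ be its pullback to $\St(\Z,\Z)$. Note that $2\ell<d(R)$.

\smallskip
\emph{Local targets.} Let $S$ be local, and let $\varphi\colon\St(R)\to G_\ad(D_\ell,S)$ be nontrivial. It is standard, and its lift preserves $Q$ by perfectness. Since $c(\one)$ identifies $B^0$ with $B^1$, we have
\[
2n\rk A+\rk C+2^n\rk B^0=2n+2 .
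\]
So either $\rk A=1$, $\rk C=2$ and $B=0$ (\emph{vector type}), or $n=3$, $A=C=0$ and $\rk B^0=1$ (\emph{spinor type}).

In vector type, identify $A$ with $S$. Then $K$ acts through a ring homomorphism $\eta\colon K\to S$. Let $f_i$ be the resulting basis of $H\otimes A$. Invariance of $Q$ under the $\hx_{ij}(1)$ shows that $Q(f_i)=0$, that $f_i$ is orthogonal to $C$ and to the $f_j$ with $j\neq-i$, and that $b_Q(f_i,f_{-i})=z$ is a unit independent of $i$. Invariance under $\hx_i(m)$ gives
\[
Q(\xi(m))=z\,\eta(q(m)),\qquad b_Q(\xi(m),w)=z\,\zeta(m)w\quad(w\in C).
\]
By Witt cancellation over local rings \cite[Chapter~III, \S4]{Ba}, $(C,z^{-1}Q)$ is a hyperbolic plane. The vector $\xi(\one)$ has value $1$ under this form. So the plane has a hyperbolic basis with $\xi(\one)=f_\ell+f_{-\ell}$. Order this basis so that the similarity $g\colon e_i\mapsto f_i$ is proper. Then $i_g^{-1}\varphi$ is given by
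\begin{equation}\label{eq:normal}
x_{ij}(a)\mapsto x_{ij}(\eta(a)),\qquad x_i(m)\mapsto T_i(\xi(m)),\qquad\xi(\one)=e_\ell+e_{-\ell},
\end{equation}
where $\xi\colon R\to Se_\ell\oplus Se_{-\ell}$ is $\eta$-semilinear and $Q\circ\xi=\eta\circ q$.

In spinor type, one of $\tau^{\pm1}\varphi$ is of vector type. The type can be read from $\varphi_0$ over an algebraic closure of the residue field, so we check this there. Both $\varphi_0$ and $\tau\iota$ are projectivizations of the spin module. That module is irreducible, so its invariant quadratic form is unique up to a scalar. Hence $\varphi_0$ and $\tau\iota$ are conjugate by a similarity. As $\rho\tau\iota=\tau^{-1}\iota$, it follows that $\varphi_0$ is conjugate by a proper similarity to $\tau\iota$ or to $\tau^{-1}\iota$. This proves the assertion.

In all cases, then, $\varphi=i_g\circ\tau^J\circ\varphi'$ with $\varphi'$ of the form \eqref{eq:normal}. In particular
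\begin{equation}\label{eq:frame}
\varphi_0=i_g\circ\tau^J\circ\iota .
\end{equation}
This equation determines $g$ and $J$. Indeed, if $i_g\tau^J\iota=\iota$, then $J=0$ by comparing types. By perfectness, a matrix representing $g$ commutes with the linear lift of $\iota$. After rescaling, it therefore fixes all $e_i$, $i\in I$, and also $e_\ell+e_{-\ell}$. A proper isometry with these properties is the identity, because the proper isometries of a hyperbolic plane are diagonal.

\smallskip
\emph{Arbitrary targets.} Apply Theorem~\ref{MT1}(a) with $S=R'$. Let $e$ be the idempotent defining the support of the projective module $A\oplus B$. Then $\varphi$ is trivial over $(1-e)R'$ and nontrivial over every localization of $eR'$. This characterizes $e$. Since $\sigma\varphi=\varphi$, it is fixed by $\theta'$. We may now assume $e=1$.

As $\St(\Z,\Z)$ is finitely generated, the solutions $(g,J)$ of \eqref{eq:frame} form an affine $R'$-scheme of finite presentation. It has at most one point over any $R'$-algebra, and it has a point over each local ring of $R'$. These points spread out to open neighbourhoods and glue to a unique global solution. The matrix entries of the lift of $\tau^{-J}i_g^{-1}\varphi$ then define maps $\eta$ and $\xi$ for which \eqref{eq:normal} holds, since it holds locally.

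Applying $\sigma$ to \eqref{eq:frame} and using uniqueness, we get $\sigma(g)=g$ and $J\circ\theta'=-J$. So the elements in \eqref{eq:normal} are $\sigma$-fixed. This means that $\eta(K)$ is fixed by $\theta'$ and that $\xi(t)=\mu(t)e_{-\ell}+\overline{\mu(t)}e_\ell$ for some map $\mu$. The properties of $\xi$ give
\[
\mu|_K=\eta,\qquad\mu(at)=\mu(a)\mu(t),\qquad\mu(t\bar t)=\mu(t)\overline{\mu(t)} .
\]
Polarizing the last identity against $1$ gives $\mu(\bar t)=\overline{\mu(t)}$. So $\mu$ is a norm map. It is determined by $\varphi$, $g$ and $J$.

\smallskip
\emph{The converse.} We must show that $\mu_*$ kills the kernel of $\St(R)\to E'_{\ad,\sigma}(D_\ell,R)$. An element $w$ of this kernel acts on $V$ as a scalar $z\in K$ with $z^2=1$. The map $V\to(R')^{2\ell}$ induced by $\mu$ intertwines $w$ with the matrix $\mu_*(w)$. So $\mu(z)\mu_*(w)$ is a proper isometry fixing all $e_i$, $i\in I$, and $e_\ell+e_{-\ell}$. It is therefore the identity. \qed

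\subsection{Proof of Theorem~\ref{MT1}(b)}
Choose $\m$ with $d(\m)=d(R)$, and put $S=R/\m$. Reduction maps $E'_{\ad,\sigma}(D_\ell,R)$ into $G_\ad(D_\ell,S)$. If $\m$ is ramified, the image lies in the subgroup of type $B_n$. Let $L$ be the irreducible module with highest weight the highest root, for $B_n$ in the ramified case and for $D_\ell$ otherwise. The center acts trivially on $L$, and $\dim L=d(\m)$ by \cite{Lu}.

Every long root is an extremal weight of $L$. So $u_{13}$ maps the weight space for $\nu_2-\nu_1$ onto that for $\nu_2-\nu_3$, and $u_{12}$ maps the latter onto that for $\nu_1-\nu_3$. Thus $u_{12}u_{13}\neq0$. This product vanishes in \eqref{eq:vec} and \eqref{eq:spin}. Since linear lifts are unique, the projectivization of $L$ is not standard. \qed

\subsection{The hypothesis for \texorpdfstring{$\ell=4$}{l=4}}
Suppose that $R$ has a residue field $\F_2$. Let $W(E_8)'$ be the commutator subgroup of the Weyl group of $E_8$. Reduction and the reflection representation give a nontrivial homomorphism with finite image,
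\[
E'_{\ad,\sigma}(D_4,R)\longrightarrow\Omega_8^+(2)\cong W(E_8)'/\{\pm1\}\subset G_\ad(D_4,\mathbb C)\subset\PGL_8(\mathbb C).
\]
In a nontrivial standard homomorphism over $\mathbb C$, the image of $x_{12}(1)$ is a nontrivial unipotent element, so it has infinite order. Hence this homomorphism is not standard, although $8<d(R)$. Taking $R'=\mathbb C\times\mathbb C$ with the exchange involution shows that Theorem~\ref{MT2} fails for $R$ as well.

\end{document}
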